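\documentclass[final,5p,times,twocolumn]{elsarticle}
\usepackage{amsmath,amssymb}
\biboptions{numbers,sort&compress}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bb}{\overline{\mathcal{B}}}
\newcommand{\Bav}{\langle\mathcal{B}\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}
\title{Optimal unitarity constraints on strong phase shifts and $CP$ asymmetries in weak nonleptonic baryon decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\end{frontmatter}

A dynamical origin for the excess of matter over antimatter requires that charge-parity ($CP$) symmetry be broken~\cite{Sakharov}. Among baryons this breaking has now been observed in $\Lambda_b^0\to pK^-\pi^+\pi^-$~\cite{LHCbNature,Review}. It is also being sought in two-body decays of hyperons and charmed baryons, where polarization data determine the relevant phases with a precision of up to 0.01--0.02~rad~\cite{BESXi,LHCbLc}. Interpreting these phases requires control of the strong interactions in the final state.

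A decay $1/2^+\to1/2^++0^-$ has {\tt S}- and {\tt P}-wave amplitudes $t_S$ and $t_P$, which define the Lee--Yang parameters~\cite{LeeYang}
\begin{equation}\label{LY}
\alpha+i\beta=\frac{2\,t_S^*t_P^{}}{|t_S|^2+|t_P|^2},\qquad
\gamma=\frac{|t_S|^2-|t_P|^2}{|t_S|^2+|t_P|^2}.
\end{equation}
We write the antibaryon amplitudes as $-\bar t_S$ and $\bar t_P$, so that $CP$ symmetry gives $(\bar\alpha,\bar\beta,\bar\gamma)=(-\alpha,-\beta,\gamma)$. Extending a formula of Ref.~\cite{Zhong}, Wang, Li, Lyu, Tandean, and Li~\cite{Source} unified three conventions for the amplitudes by writing the strong phase difference as
\begin{equation}\label{old}
\delta_P-\delta_S=2\arctan\frac{\beta\times sign}{\sqrt{\alpha^2+\beta^2}+\alpha\times sign},
\end{equation}
where $sign=\pm1$. This difference enters the asymmetry~\cite{DHP,Salone}
\begin{equation}\label{oldA}
A_{CP}^\alpha=\frac{\alpha+\bar\alpha}{\alpha-\bar\alpha}=-\tan(\delta_P-\delta_S)\tan(\xi_P-\xi_S),
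\end{equation}
with $\xi_{S,P}$ the weak phases. Equation~\eqref{old} assumes $CP$ conservation, and Watson's theorem~\cite{Watson} identifies its result with a scattering phase shift only for elastic rescattering. Equation~\eqref{oldA} assumes a single term in each wave. Neither says what happens when further channels are open, as they are for $\Lambda$, $\Omega^-$, and $\Lambda_c^+$.

The multichannel unitarity relation is well known~\cite{Wolfenstein,SW,Smith}, as is the fact that it separates decay phases from phase shifts~\cite{DGPS,Suzuki,Fayyazuddin}. For baryons it has been applied with selected channels or models~\cite{Tandean,WangYu,HeLiu}. Recent dispersive bounds on $D$-meson asymmetries assume two channels~\cite{Pich}. The closest general result we know of is the \L ukaszuk bound on the phase of the pion form factor~\cite{Lukaszuk,CHS}, which concerns one wave and assumes time-reversal invariance.

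Here we solve the two-wave problem for any number of channels and weak phases. We obtain a parameterization that covers all such amplitudes, Eq.~\eqref{param}, and the exact set of phase shifts compatible with a measured decay, Eq.~\eqref{main}. We then find the largest possible $\alpha$ asymmetry, Eqs.~\eqref{cp1} and \eqref{cp2}. Equations~\eqref{old} and \eqref{oldA} are recovered in the elastic limit.

We work to first order in the weak interaction, assume $CPT$ invariance, and take the rescattering to conserve $C$, $P$, and $T$. Coulomb and soft-photon effects are neglected. Consider a set of final states that is closed under rescattering, with the observed channel labeled 1. The waves $L=S,P$ have opposite parities, so each belongs to its own unitary symmetric scattering matrix $U_L$. From now on $\delta_L$ denotes the scattering phase, defined by
\begin{equation}\label{U11}
(U_L)_{11}=\eta_Le^{2i\delta_L},\qquad \Delta\equiv\delta_P-\delta_S,
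\end{equation}
with elasticity $0<\eta_L\le1$. The vectors $T_L$ and $\overline T_L$ of decay amplitudes into all these channels have first components $t_L$ and $\bar t_L$. With a suitable phase of the antibaryon state, unitarity and $CPT$ give~\cite{Wolfenstein,SW,Smith}
\begin{equation}\label{CPT}
\overline T_L=U_LT_L^*.
\end{equation}
We absorb phase space into the amplitudes and set $|T_S|^2+|T_P|^2=1$. Then $\B=|t_S|^2+|t_P|^2$ is the branching fraction within the chosen set, and $\B_{S,P}=|t_{S,P}|^2=\B(1\pm\gamma)/2$. Barred quantities refer to the antibaryon, and $\Bav=(\B+\Bb)/2$. We abbreviate
\[
c_L=\sqrt{\frac{1+\eta_L}{2}},\quad s_L=\sqrt{\frac{1-\eta_L}{2}},\quad \rho_L=\sqrt{1-\eta_L^2}.
\]

{\it Every solution of Eq.~\eqref{CPT} has the form}
\begin{align}
t_L&=e^{i\delta_L}\,(c_Lu_L+is_Lv_L),\nonumber\\
\bar t_L&=e^{i\delta_L}\,(c_Lu_L^*+is_Lv_L^*),\label{param}
\end{align}
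{\it with complex numbers obeying}
\begin{equation}\label{ball}
\sum_{L}\big(|u_L|^2+|v_L|^2\big)\le1.
\end{equation}
{\it Conversely, all such amplitudes occur for any given $U_S$ and $U_P$, provided one of them has at least three channels.}

To see this, let $W_L$ be a symmetric unitary square root of $U_L$ and write $T_L=W_Lw_L$, as in Refs.~\cite{SW,Smith}. Since $W_L^*=W_L^{-1}$, Eq.~\eqref{CPT} becomes $\overline T_L=W_Lw_L^*$. Write the first row of $W_L$ as $e^{i\delta_L}(p_L+iq_L)$ with real vectors $p_L$ and $q_L$. The $11$ elements of $W_LW_L^\dagger=1$ and $W_LW_L^{\rm T}=U_L$ read
\[
|p_L|^2+|q_L|^2=1,\qquad |p_L|^2-|q_L|^2+2i\,p_L\!\cdot q_L=\eta_L.
\]
Hence $p_L$ and $q_L$ are orthogonal, with lengths $c_L$ and $s_L$. Let $u_L$ and $v_L$ be the components of $w_L$ along them, with $v_L=0$ if $s_L=0$. This gives Eq.~\eqref{param}, and Eq.~\eqref{ball} is Bessel's inequality. For the converse, assign these components to $w_L$ and place the remaining norm in a direction orthogonal to $p_L$ and $q_L$. Suitable matrices exist for all $\eta_L$ and $\delta_L$, for example $W_L=e^{i\delta_L}\big(\begin{smallmatrix}c_L&is_L\\ is_L&c_L\end{smallmatrix}\big)\oplus1$.

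The three forms compared in Ref.~\cite{Source} are obtained for $\eta_L=1$ and real $u_L$. Shifting $\delta_L$ by $\pi$ while reversing $u_L$ and $v_L$ changes neither the amplitudes nor $U_L$. No measurement at this energy can therefore fix $sign$, and we compare phases modulo $\pi$. Suppose that the four amplitudes are nonzero, and define the {\it decay phase} $\Delta_0$ by
\begin{equation}\label{D0}
\Delta_0=\tfrac12\arg\big[-(\alpha+i\beta)(\bar\alpha+i\bar\beta)\big]\pmod\pi.
\end{equation}
If $CP$ is conserved, its two representatives modulo $2\pi$ are the two values of Eq.~\eqref{old}. With one term per wave it agrees with the familiar relation $\tan\Delta_0=(\beta-\bar\beta)/(\alpha-\bar\alpha)$~\cite{DHP,LHCbLc}. Define also
\begin{align}
g_L&=\sqrt{\B_L\Bb_L},\qquad d_L=\sqrt{\B_L}-\sqrt{\Bb_L},\nonumber\\
k_L&=\frac{\rho_L^2}{4\eta_Lg_L},\qquad
R=1-\sum_L\bigg(\frac{2g_L}{1+\eta_L}+\frac{d_L^2}{\rho_L^2}\bigg).\label{defs}
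\end{align}
For $\rho_L=0$, the ratio $d_L^2/\rho_L^2$ means $0$ if $d_L=0$ and $+\infty$ otherwise.

Our main result is the following. {\it Given values of $(\B,\alpha,\beta,\gamma)$ and $(\Bb,\bar\alpha,\bar\beta,\bar\gamma)$ can be realized by Eqs.~\eqref{U11} and \eqref{CPT} if and only if $R\ge0$ and}
\begin{equation}\label{main}
\boxed{\;\cos^2(\Delta-\Delta_0)\ \ge\ (1-k_SR)_+\,(1-k_PR)_+\;}
\end{equation}
{\it where $(x)_+=\max(x,0)$.} The allowed phase shifts thus form an interval centered on $\Delta_0$, however large the $CP$ violation is.

For the proof, write $e^{-2i\delta_L}t_L\bar t_L=g_Le^{2i\epsilon_L}$. The observables fix each of the pairs $(t_S,t_P)$ and $(\bar t_S,\bar t_P)$ up to an overall phase. They therefore fix
\begin{equation}\label{eps}
\epsilon_P-\epsilon_S=\Delta_0-\Delta\equiv\epsilon\pmod\pi
\end{equation}
and leave a common shift of $\epsilon_S$ and $\epsilon_P$ free. Let both $\eta_L<1$ first. Then Eq.~\eqref{param} can be solved for any $t_L$ and $\bar t_L$, because $2c_Lu_L$ and $2is_Lv_L$ are the sum and difference of $e^{-i\delta_L}t_L$ and $e^{i\delta_L}\bar t_L^{\,*}$. Taking moduli,
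\begin{align*}
4c_L^2|u_L|^2&=d_L^2+4g_L\cos^2\epsilon_L,\\
4s_L^2|v_L|^2&=d_L^2+4g_L\sin^2\epsilon_L.
\end{align*}
With $2c_Ls_L=\rho_L$ and $c_L^2-s_L^2=\eta_L$, it follows that
\begin{equation}\label{cost}
|u_L|^2+|v_L|^2=\frac{d_L^2}{\rho_L^2}+\frac{2g_L}{1+\eta_L}+\frac{\sin^2\epsilon_L}{k_L}.
\end{equation}
For one wave and $d_L=0$, bounding this by $|T_L|^2$ reproduces the inequality of Ref.~\cite{Lukaszuk}.

Put $m_L=1/k_L$. By Eq.~\eqref{ball}, the data can be realized exactly when $\sum_Lm_L\sin^2\epsilon_L\le R$ for some common shift. The minimum of this sum over the shift is
\[
\mu=\tfrac12\big(m_S+m_P-|m_S+m_Pe^{2i\epsilon}|\big).
\]
It lies in $[0,\min_Lm_L]$ and solves $\mu^2-(m_S+m_P)\mu+m_Sm_P\sin^2\epsilon=0$, that is,
\[
(1-k_S\mu)(1-k_P\mu)=\cos^2\epsilon.
\]
As a function of $R$, the right side of Eq.~\eqref{main} decreases strictly from 1 to 0 on that interval and vanishes beyond it. Hence $\mu\le R$ is equivalent to $R\ge0$ together with Eq.~\eqref{main}.

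If $\eta_S=1$, Eq.~\eqref{param} is solvable exactly when $d_S=0$ and $\sin\epsilon_S=0$, and then $|u_S|^2=g_S$. For $\eta_P<1$ the remaining condition is $\sin^2\epsilon\le k_PR$, which is the claim with $k_S=0$. The case $\eta_P=1>\eta_S$ is the same. If both waves are elastic, the conditions are $d_S=d_P=0$, $\sin\epsilon=0$, and $\B\le1$, again as claimed. This completes the proof.

Three consequences are useful when the elasticities are poorly known. The first needs no scattering input. {\it If $r\equiv(1-\Bav)/\min_Lg_L<1$, then}
\begin{equation}\label{free}
|\Delta-\Delta_0|\le\tfrac12\arcsin r .
\end{equation}
This extends the elasticity-independent form of the \L ukaszuk bound~\cite{Lukaszuk,CHS} to two waves with $CP$ violation. To derive it, note that Eq.~\eqref{param} gives
\begin{align*}
\tfrac12(\B_L+\Bb_L)&=c_L^2|u_L|^2+s_L^2|v_L|^2,\\
g_Le^{2i\epsilon_L}&=c_L^2|u_L|^2-s_L^2|v_L|^2+i\rho_L\re(u_Lv_L^*).
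\end{align*}
Equation~\eqref{ball} therefore reads
\begin{equation}\label{E}
E_S+E_P\le1-\Bav,\qquad E_L=s_L^2|u_L|^2+c_L^2|v_L|^2.
\end{equation}
If $\cos2\epsilon_L\le0$, then $|u_L|\le|v_L|$, and so $E_L\ge\frac12(\B_L+\Bb_L)\ge g_L$. This contradicts $r<1$, and we may take $|\epsilon_L|<\pi/4$. Next, $E_L\ge\rho_L|u_Lv_L|\ge g_L|\sin2\epsilon_L|$ implies $|\sin2\epsilon_S|+|\sin2\epsilon_P|\le r$. Equation~\eqref{free} follows because $\arcsin$ is superadditive on $[0,1]$. For $d_L=0$ the bound is attained when the larger wave is elastic and the smaller one has $s_L^2/c_L^2=\tan|\epsilon|$.

The second consequence goes in the opposite direction. {\it If $d_L=0$, $\B<1/2$, and the smaller wave has}
\begin{equation}\label{nogo}
1-\eta_L\ge\frac{\B\,(1-|\gamma|)}{1-2\B},
\end{equation}
{\it then every $\Delta$ is compatible with the decay data.} Indeed, $R\ge1-2\B$ and $k_L\ge(1-\eta_L)/(2\B_L)$, with $2\B_L=\B(1-|\gamma|)$. Thus $k_LR\ge1$, and the right side of Eq.~\eqref{main} vanishes.

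The third uses only a lower limit on the elasticities. Let $\langle\alpha\rangle=(\B\alpha-\Bb\bar\alpha)/(\B+\Bb)$, and likewise for $\beta$. {\it If $\eta_{S,P}\ge\eta_0$, then}
\begin{equation}\label{beta}
\big|\langle\beta\rangle\cos\Delta-\langle\alpha\rangle\sin\Delta\big|\le2\sqrt{\nu(1-\nu)}
\end{equation}
{\it whenever}
\[
\nu\equiv\frac{1-\eta_0}{1+\eta_0}\,\frac{1-\Bav}{\Bav}\le\frac12 .
\]
To show this, form the vectors $a=(c_Su_S,c_Pu_P)$ and $b=(s_Sv_S,s_Pv_P)$, for which $|a|^2+|b|^2=\Bav$. By Eq.~\eqref{param}, the left side of Eq.~\eqref{beta} equals $2|\re(a_S^*b_P^{}-b_S^*a_P^{})|/\Bav$, which is at most $2|a||b|/\Bav$. Equation~\eqref{E} gives $|b|^2\le\nu\Bav$, and the claim follows.

We now turn to Eq.~\eqref{oldA}. With several terms per wave there is no single weak phase difference, so we measure the total $CP$ violation by the angle $\omega\in[0,\pi/2]$ defined through
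\begin{equation}\label{omega}
\cos\omega=\big|\overline T_S^\dagger T_S^{}+\overline T_P^\dagger T_P^{}\big|=|w^{\rm T}w|,
\end{equation}
where $w=(w_S,w_P)$. An unobservable rephasing makes $w^{\rm T}w\ge0$. Then
\begin{equation}\label{xy}
w=x\cos\frac\omega2+iy\sin\frac\omega2
\end{equation}
with real orthonormal $x$ and $y$. Thus $\sin\omega$ is twice the area of the parallelogram spanned by $\re w$ and $\im w$, which is unchanged by rephasing. If the weak Hamiltonian consists of two terms with relative weak phase $\varphi$, then $w=x_1+e^{i\varphi}x_2$ up to a phase, with $x_{1,2}$ real. In that case $\sin\omega\le2|\sin\varphi|\sqrt{\Gamma_1\Gamma_2}/\Gamma$. Here $\Gamma$ is the width into the whole set of channels, and $\Gamma_j$ is the width that term $j$ alone would produce. Only inclusive quantities are needed to bound $\omega$.

{\it For any number of channels and weak phases,}
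\begin{align}
|\B\alpha+\Bb\bar\alpha|&\le\kappa\sin\omega,\nonumber\\
\kappa&=\sum_\pm\sqrt{\frac{1-\eta_S\eta_P\cos2\Delta\pm\rho_S\rho_P}{2}},\label{cp1}
\end{align}
{\it and equality can be reached for every $U_S$, $U_P$, and $\omega$. The same holds for $\B\beta+\Bb\bar\beta$ with $\cos2\Delta\to-\cos2\Delta$.}

To prove this, let $x_L$ and $y_L$ be the two-component projections of $x$ and $y$ on the directions of $p_L$ and $q_L$. Inserting Eqs.~\eqref{param} and \eqref{xy} into $\B\alpha+\Bb\bar\alpha=2\re(t_S^*t_P^{}-\bar t_S^{\,*}\bar t_P^{})$ gives
\begin{align*}
\B\alpha+\Bb\bar\alpha&=-2\sin\omega\,\big(x_S^{\rm T}Ny_P^{}-y_S^{\rm T}Nx_P^{}\big),\\
N&=\begin{pmatrix}c_Sc_P\sin\Delta&c_Ss_P\cos\Delta\\-s_Sc_P\cos\Delta&s_Ss_P\sin\Delta\end{pmatrix}.
\end{align*}
Let $n_1\ge n_2$ be the singular values of $N$. The bracket is at most $n_1(|x_S||y_P|+|y_S||x_P|)\le n_1$ in modulus. It equals $n_1$ if $x$ is the leading left singular vector, placed in the {\tt S} sector, and $y$ is the leading right singular vector, placed in the {\tt P} sector. Finally,
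\[
n_1^2+n_2^2=\tfrac12(1-\eta_S\eta_P\cos2\Delta),\qquad n_1n_2=\tfrac14\rho_S\rho_P,
\]
so $2n_1=(n_1+n_2)+(n_1-n_2)=\kappa$. For $\beta$ one replaces $\Delta$ by $\Delta-\pi/2$.

For a single elastic channel, $\kappa=2|\sin\Delta|$ and $\sin\omega=\sqrt{1-\gamma^2}\,|\sin(\xi_P-\xi_S)|$. Equation~\eqref{cp1} is then an equality, and division by $|\alpha-\bar\alpha|$ returns the modulus of Eq.~\eqref{oldA}. With open channels the asymmetry can survive at zero phase shift. For example, $\Delta=0$ and $\eta_S=\eta_P=\eta$ give $\kappa=\sqrt{1-\eta^2}$.

One may also hold the measured $CP$-even observables fixed. {\it Let $w=x$ be any $CP$-conserving solution with given $\B$, $\alpha$, $\beta$, and $\gamma$, where $|\alpha|<1$. To first order in $\omega$,}
\begin{equation}\label{cp2}
\max_y|\alpha+\bar\alpha|=\omega\,\sqrt{\frac{2(1-\alpha^2)(1+\lambda)}{\B}},\quad|\lambda|\le\max_L\eta_L .
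\end{equation}
For the derivation, let $t$ and $\zeta$ be the pairs of channel-1 amplitudes generated by $w=x$ and $w=y$. Put $f=(t_P-\alpha t_S,\ t_S-\alpha t_P)$, so that $f^\dagger t=0$ and $|f|^2=\B(1-\alpha^2)$. Differentiating Eq.~\eqref{LY} gives ${\rm d}\alpha=2\re(f^\dagger{\rm d}t)/\B$. The baryon and antibaryon have ${\rm d}t=\pm i\omega\zeta/2$, and hence
\[
\alpha+\bar\alpha=-\frac{2\omega}{\B}\im(f^\dagger\zeta)=-\frac{2\omega}{\B}\,h\cdot y .
\]
Here $h_L=q_L\re f_L'-p_L\im f_L'$ and $f_L'=e^{-i\delta_L}f_L$. Since $h\cdot x=\im(f^\dagger t)=0$, we may take $y$ along $h$, and the maximum is $2\omega|h|/\B$. Equation~\eqref{cp2} follows from
\[
|h|^2=\tfrac12|f|^2(1+\lambda),\qquad \lambda=-\sum_L\eta_L\frac{\re(f_L'^{\,2})}{|f|^2}.
\]

At fixed $\B$, $\alpha$, and $\omega$, all dependence on $\beta$ and on the phase shifts is contained in $\lambda$. If $\eta_{S,P}\le\eta<1$, they can change the attainable asymmetry by at most a factor $\sqrt{(1+\eta)/(1-\eta)}$, which is 2 for $\eta=0.6$. In a strongly inelastic mode, a large decay phase is thus not needed for a near-maximal asymmetry.

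\begin{table*}[t]\centering\footnotesize
\caption{Allowed difference between the scattering phase shift $\Delta$ and the decay phase $\Delta_0$. The second column lists published phases, reduced modulo $\pi$, which equal $\Delta_0$ when $CP$ violation is negligible. The last column is evaluated at central values with $d_L=0$. Branching fractions are from Ref.~\cite{PDG}, normalized as described in the text.}\label{tab}
\begin{tabular}{lccccc}
\hline
Process & $\Delta_0$ (rad) & $\B$ & $|\gamma|$ & Scattering input & Largest $|\Delta-\Delta_0|$ (rad)\\
\hline
$\Xi^-\to\Lambda\pi^-$~\cite{BESXi} & $0.003\pm0.012$ & $1$ & $0.92$ & $\eta_S=\eta_P=1$ & $0$\\
$\Xi^0\to\Lambda\pi^0$~\cite{BESXi0} & $-0.013\pm0.017$ & $0.9952$ & $0.926$ & none & $0.065$\\
$\Lambda\to p\pi^-$~\cite{Overseth} & $-0.16\pm0.10$ & $0.64$ & $0.66$ & $\eta_S=0.9834$, $\eta_P=1$ & $0.075$\\
$\Lambda_c^+\to\Lambda\pi^+$~\cite{LHCbLc} & $-0.449\pm0.017$ & $\le0.026$ & $0.49$ & $\eta_P\le0.986$ & unconstrained\\
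$\Lambda_c^+\to\Lambda K^+$~\cite{LHCbLc} & $-0.57\pm0.19$ & $\le0.033$ & $0.79$ & $\eta_S\le0.992$ & unconstrained\\
$\Lambda_c^+\to\Xi^0K^+$~\cite{BESLc} & $1.59\pm0.25$ & $\le0.011$ & any & $\eta_{S,P}\le0.988$ & unconstrained\\
\hline
\end{tabular}
\end{table*}

Table~\ref{tab} applies these results to the six modes reviewed in Ref.~\cite{Source}. At the $\Xi$ mass, $\Lambda\pi$ is the only open hadronic channel, so $\Delta=\Delta_0$ when electromagnetism is neglected. The $\Xi^0$ row shows what remains if radiative channels are allowed to couple with arbitrary strength. Equation~\eqref{free} then applies with $r=0.13$.

For $\Lambda\to p\pi^-$, isospin gives $(U_L)_{11}=\frac23e^{2i\delta_L^{1/2}}+\frac13e^{2i\delta_L^{3/2}}$. We take the rounded $\pi N$ phases $\delta_S^{1/2}=6.5^\circ$, $\delta_S^{3/2}=-4.6^\circ$, and $\delta_P^{1/2}=\delta_P^{3/2}=-0.8^\circ$~\cite{Salone,RoySteiner}. They yield $\Delta=-0.063$~rad, $R=0.356$, $k_S=0.0158$, and $k_P=0$. Equation~\eqref{main} then predicts $-0.138\le\Delta_0\le0.012$~rad without the $\Delta I=1/2$ rule. The value for a pure $I=1/2$ final state, $-0.127$~rad, lies in this range and is twice the $p\pi^-\to p\pi^-$ phase shift.

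For $\Lambda_c^+$ we normalize to the hadronic final states of the same strangeness. We assume that the Cabibbo-favored and singly suppressed sets carry at least 50\% and 2\% of the total width, respectively. Equation~\eqref{nogo} shows that $1-\eta_L$ of about one percent already removes every constraint on $\Delta$. With the many channels open at 2.29~GeV, a much larger inelasticity is expected. The nonzero $\Lambda_c^+$ phases therefore establish rescattering, but they should not be used as phase shifts in scattering analyses. The two $\Xi^0K^+$ solutions, $-1.55$ and $1.59$~rad~\cite{BESLc}, are the same value of $\Delta_0$.

The derivations used only the presence of two waves of opposite parity, so they also cover the {\tt P} and {\tt D} waves of $\Omega^-\to\Lambda K^-$. Here $\alpha=0.015$, and BESIII finds $\phi=4.29\pm0.51$ or $4.15\pm0.47$~rad, where $\beta=\sqrt{1-\alpha^2}\sin\phi$~\cite{BESOmega}. It has been noted that a sizable admixture of the second wave would require a large phase difference~\cite{FAIR}. Equation~\eqref{beta} makes this quantitative with all coupled channels included. Since $\B>2/3$, the benchmark assumptions $\eta_0=0.95$ and $|\Delta|\le0.2$~rad imply $|\beta|<0.24$. The central values give $|\beta|>0.84$, which would require either $|\Delta|>0.2$~rad or an elasticity below $0.4$ close to the $\Lambda K^-$ threshold. The present departure from the benchmark range is less than two standard deviations, so a more precise $\phi$ would be informative.

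In summary, Eq.~\eqref{main} gives the complete restriction that unitarity and $CPT$ place on the phase shift, given the elasticities and the observables of one two-body mode and its conjugate. Equations~\eqref{cp1} and \eqref{cp2} give the corresponding optimal limits on the $\alpha$ asymmetry. These results can be tightened only with further input, such as analyticity, flavor symmetry, a restricted number of channels, or data on other modes. We suggest that experiments quote $\Delta_0$ modulo $\pi$ together with $\gamma$, $\bar\gamma$, and the two rates. This requires no $sign$ convention and supplies all the decay information needed in Eq.~\eqref{main}.

\section*{Conflict of interest}
None declared.

\end{document}
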